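\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tO}{\widetilde O}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}
\newcommand{\pf}[1]{\smallskip\noindent{\bf Proof of #1.}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\title[Stable fattening for dislocation equations]{Stable fattening and
non-existence of global solutions for dislocation equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlocal Eikonal Equation governing the glide of a dislocation
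loop, for any smooth kernel which is negative at the origin, as the physical
one is. Global weak solutions are known to exist. It was not known whether the
equation itself always has a global solution, nor whether non-uniqueness,
known from finely tuned examples, is confined to exceptional initial data.
We construct a smooth applied stress such that, for \emph{every} initial loop
in a given ball, the equation has no global solution, no weak solution is
classical, and there is a continuum of weak solutions. For an open set of
convex loops, an arbitrarily small and spatially uniform stress has the same
effect. Hence, in contrast with the classical level-set approach, fattening
cannot be removed by perturbing the initial data.
\end{abstract}

\maketitle

\section{Introduction}

This article deals with the motion of a dislocation, that is, a line defect
of a crystal, inside its slip plane. Such a line is driven by the
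Peach--Koehler force, which is the sum of a self-force and of an applied
stress (see Hirth and Lothe \cite{HL}). In the model of Rodney, Le Bouar and
Finel \cite{RLF}, put in mathematical form by Alvarez et al.\ \cite{AHLM}, a
loop enclosing the set $\Omega_t\subset\R^2$ has the normal velocity
\begin{equation}\label{law}
V_n=c_0\star\1_{\overline\Omega_t}+c_1 .
\end{equation}
Here $\star$ is the convolution in space, the kernel $c_0(x)$ encodes the
elasticity of the crystal, and $c_1(x,t)$ is the applied stress. Writing
$\Omega_t=\{u(\cdot,t)>0\}$, one is led to
\begin{equation}\label{disl}
\left\{\begin{array}{l}
\displaystyle\frac{\partial u}{\partial t}
=\big(c_0\star\1_{\{u(\cdot,t)\ge0\}}+c_1\big)|Du|
\quad\mbox{in }\R^2\times(0,T),\\[2mm]
u(\cdot,0)=u_0\quad\mbox{in }\R^2 .
\end{array}\right.
\end{equation}

The physical kernel takes negative values, so that (\ref{disl}) has no
comparison principle. The problem is well posed for short times
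\cite{AHLM,BLM}, and for all times if the velocity keeps a constant sign
\cite{ACM,BL,BCLMt}. Without any sign condition, Barles, Cardaliaguet, Ley and
Monneau \cite{BCLM} introduced weak solutions and proved that they exist
globally (see also \cite{BCLMt2,Ley}). They left open the global solvability
of (\ref{disl}) itself. They also showed by an example that weak solutions
need not be unique, because the zero level set may become fat.

That example, which goes back to Barles, Soner and Souganidis \cite{BSS}, rests
on a coincidence: the front shrinks to a point at the very instant when its
velocity changes sign. An arbitrarily small change of the initial front
destroys it. This agrees with a basic principle of the level-set approach
\cite{ES,CGG,BSS}: at most countably many level sets become fat, so that the
evolution is unique for generic initial fronts. The principle remains valid
for (\ref{disl}) when $c_0\ge0$ (see Remark \ref{rem2}), and it is natural to
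expect it for the physical kernel too. For other work on fattening in
nonlocal problems we refer to \cite{CDNV,KLM}.

The aim of this paper is to show that this expectation is false, and to answer
the existence question negatively. A suitable smooth stress makes the
coincidence happen for all initial fronts.

\subsection{Non-existence and non-uniqueness for all initial data}

The following notions are those of \cite{BCLM}, except for the name ``exact''.

\begin{Definition}{\bf (Weak, exact and classical solutions)}\label{def}\\
A Lipschitz function $u$ is a weak solution of (\ref{disl}) if there is a
measurable function $\chi$ with
$$\1_{\{u>0\}}\le\chi\le\1_{\{u\ge0\}}\quad\mbox{a.e. in }\R^2\times(0,T)$$
such that $u$ is the $L^1$-viscosity solution of
$u_t=(c_0\star\chi+c_1)|Du|$, $u(\cdot,0)=u_0$. It is an exact solution if one
can take $\chi=\1_{\{u\ge0\}}$, and a classical solution if $\{u=0\}$ has zero
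Lebesgue measure.
\end{Definition}

Exact solutions are the solutions of (\ref{disl}) as it is written. Classical
solutions are exact. Throughout, we set
$$\Omega_t=\{u(\cdot,t)>0\},\qquad K_t=\{u(\cdot,t)\ge0\},$$
and $C^j_b$ is the space of $C^j$ functions which are bounded together with
their derivatives up to order $j$. Our assumptions are the following.

\medskip
\noindent{\bf (H0)} $u_0$ is Lipschitz, $|u_0|\le1$, $u_0=-1$ outside a bounded
set, and $\overline\Omega_0=K_0\neq\emptyset$.

\medskip
\noindent{\bf (H1)} $c_0\in W^{1,1}(\R^2)\cap C^2_b(\R^2)$ and $a:=-c_0(0)>0$.
\medskip

The last condition in {\bf (H0)} only says that the initial front is not already
fat. The sign condition in {\bf (H1)} holds for every nonzero kernel with a
nonpositive Fourier transform, hence for those coming from elasticity
\cite{AHLM}. If $c_1\in C^\infty_b$, weak solutions exist for all times by
\cite[Theorem 1.2]{BCLM}.

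Our main result is the following.

\begin{Theorem}{\bf (One stress defeats all initial data)}\label{th1}\\
Assume {\bf (H1)} and let $R,T>0$. There exist $T_*\in(0,T)$ and
$c_1\in C^\infty_b(\R^2\times[0,T])$ such that, for every $u_0$ satisfying
{\bf (H0)} with $K_0\subset B(0,R)$:
\begin{itemize}
\item[(i)] for every weak solution, $\Omega_t\ne\emptyset$ for $t<T_*$ and
$K_{T_*}$ is a single point;
\item[(ii)] equation (\ref{disl}) has no exact solution, and a fortiori no
classical solution, on any interval $(0,T')$ with $T_*<T'\le T$;
\item[(iii)] equation (\ref{disl}) has a continuum of weak solutions on $(0,T)$,
whose sets $\{u\ge0\}$ are pairwise distinct.
\end{itemize}
\end{Theorem}

\begin{Remark}\rm\ \\
1. The sign condition on the velocity in \cite{ACM,BL,BCLMt} therefore cannot
be replaced by any condition on the shape of the initial front, be it
smoothness, convexity or genericity.\\
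2. The absence of classical solutions does not depend on the choice of
$\{u\ge0\}$ rather than $\{u>0\}$ in (\ref{disl}). The absence of exact
solutions does use this choice.\\
3. With another choice of $c_1$ after $T_*$, the loop may either disappear or
be reborn as an expanding convex curve (Proposition \ref{reborn}).
\end{Remark}

\subsection{Spatially uniform stresses}

Let $n(\vt)=(\cos\vt,\sin\vt)$. We call {\it oval} a compact convex set $D$
whose support function $h_D(\vt)=\max_{x\in D}x\cdot n(\vt)$ belongs to
$W^{2,\infty}$ and whose radius of curvature $h_D''+h_D$ has a positive lower
bound. We put $d(D,D')=\|h_D-h_{D'}\|_{W^{2,\infty}}$.

\begin{Theorem}{\bf (Stable fattening under a small uniform stress)}\label{th2}\\
Assume {\bf (H1)} and let $j\in\mathbb N$, $\kappa>0$. There exist
$0<T_*<T<\kappa$, a smooth function $c_1=c_1(t)$ with
$\|c_1\|_{C^j([0,T])}\le\kappa$, a smooth oval $E^*$ and $\ep_0>0$ with the
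following property. Conclusions (i)--(iii) of Theorem \ref{th1} hold for every
$u_0$ satisfying {\bf (H0)} such that $K_0$ is an oval with
$d(K_0,E^*)\le\ep_0$ and $\Omega_0=\inte K_0$.
\end{Theorem}

\begin{Remark}\label{rem2}\rm\ \\
1. Both theorems fail if $c_0\ge0$. In that case let $U$ solve the equation of
Slep\v cev \cite{Sl} with datum $u_0$. By \cite[Theorems 1.4 and 1.5]{BCLM},
the datum $u_0-\lambda$ has a unique weak solution, which is classical, as
soon as $\{U=\lambda\}$ is negligible. Whatever the stress, this excludes only
countably many $\lambda$.\\
2. Our stresses are constructed for the purpose, and they depend on the exact
value of $a$. We claim nothing about generic or time-independent stresses,
about sign-changing kernels with $c_0(0)\ge0$, or about uniqueness before $T_*$.
\end{Remark}

The heart of the matter is conclusion (i): all loops, even strictly nested
ones, collapse at the same time. Here is the reason. A thin lens of
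half-thickness $e$ has a length of order $\sqrt e$. Dilate it by $\delta$ and
erode it back, within a time $\tau$. For a local equation this cycle has no
effect. But when the lens is dilated by $s$, its area is about
$\pi s^2+4\sqrt e\,s$, and the self-force is about $-a$ times this area. Up to a
constant, which the stress can compensate, the cycle therefore acts as
$$e\longmapsto e-4a\delta\tau\sqrt e .$$
The derivative of this map vanishes when $\delta=\sqrt e/(2a\tau)$. Thus, if $e$
is small, a short cycle of small amplitude erases a perturbation of $e$. We
perform infinitely many cycles, with $e\simeq4^{-k}$ and $\tau=k^{-2}$. They take
a finite time, and the stress is smooth.

Three ingredients are borrowed. The fattening of a point is the mechanism of
\cite{BSS,BCLM}. Cancellations between dilations and erosions are familiar from
the theory of pathwise Hamilton--Jacobi equations, see \cite{GGLS}. The
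smoothing of a set by a dilation followed by an erosion is a geometric form of
the regularization of Lasry and Lions \cite{LL}. The synchronization by the
self-force is, to our knowledge, new.

\subsection{Organization of the paper}

Section \ref{basic} collects what we need about the local Eikonal Equation. In
Section \ref{sync} we prove the synchronized collapse for an open set of ovals.
In Section \ref{prep} we steer an arbitrary initial front into this open set.
Section \ref{after} describes what happens after the collapse and completes the
proofs of Theorems \ref{th1} and \ref{th2}. The two lemmas of Section
\ref{basic} are proved in the Appendix.

\section{Some basic results for the local eikonal equation}\label{basic}

We consider
\begin{equation}\label{eik}
u_t=c(x,t)|Du|\quad\mbox{in }\R^2\times(t_0,t_1),
\end{equation}
where $c$ is measurable in $t$ and $c(\cdot,t)$ is bounded in $C^2_b(\R^2)$.
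The velocity $c=c_0\star\chi+c_1$ of a weak solution is of this kind. Solutions
are understood in the $L^1$-viscosity sense. They are Lipschitz, and equal to a
negative constant for large $|x|$.

We use the following standard facts (see \cite{Ishii,LP} and
\cite[Appendix A]{BCLM}). The Cauchy problem is well posed and the comparison
principle holds. Sub- and supersolutions are preserved by nondecreasing
Lipschitz changes of the unknown. The set $K_t$ spreads with speed at most
$\|c\|_\infty$. If $c\ge0$, then
\begin{equation}\label{rep}
u(x,t)=\max\{u(y,t_0):x\in\mathcal R_t(y)\},
\end{equation}
where $\mathcal R_t(y)$ is the set of the points $X(t)$ such that $X(t_0)=y$ and
$|\dot X|\le c(X,\cdot)$. By Gronwall's Lemma, $\mathcal R_t(y)$ is a Lipschitz
function of $y$ and of $c\in L^1_tL^\infty_x$ for the Hausdorff distance.

\begin{Lemma}{\bf (Barriers)}\label{barrier}\\
Let $u$ solve (\ref{eik}), let $\phi$ be Lipschitz with $\phi\to-\infty$ as
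$|x|\to\infty$, and let $r,A>0$.
\begin{itemize}
\item[(i)] If $\phi_t\ge c|D\phi|-A|\phi|$ in $\{-r<\phi<0\}$, then the inclusion
$K_t\subset\{\phi(\cdot,t)\ge0\}$ propagates from $t_0$ to later times.
\item[(ii)] If $\phi_t\le c|D\phi|+A|\phi|$ in $\{0<\phi<r\}$, then so does the
inclusion $\{\phi(\cdot,t)>0\}\subset\Omega_t$.
\end{itemize}
\end{Lemma}

Let $\rho(t)$ be Lipschitz, and let balls of negative radius be empty. Part (i)
with $\phi=\rho(t)-|x-x_0|$ shows that
\begin{equation}\label{outdisc}
K_t\subset\overline B(x_0,\rho(t))\mbox{ propagates if }c\le\dot\rho
\mbox{ on }B(x_0,\rho+r).
\end{equation}
Part (ii), applied to $u+\nu$ and to slightly larger balls, gives as $\nu\to0$
\begin{equation}\label{indisc}
\overline B(x_0,\rho(t))\subset K_t\mbox{ propagates if }\rho\ge0
\mbox{ and }c\ge\dot\rho .
\end{equation}

The evolution of an oval is described by the characteristic system
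\begin{equation}\label{char}
\dot X=c\,n,\qquad\dot\vt=-Dc\cdot n^\perp,\qquad
\dot r=c-r\,Dc\cdot n+r^2\,D^2c\,n^\perp\cdot n^\perp ,
\end{equation}
where $n=n(\vt)$, $n^\perp=n'(\vt)$, and $c$ and its derivatives are evaluated at
$(X,t)$.

\begin{Lemma}{\bf (Evolution of ovals)}\label{oval}\\
Let $D$ be an oval. Solve (\ref{char}) from the points of $\partial D$, with their
normal angles and radii of curvature as data, and suppose that the functions
$r$ stay in a compact subset of $(0,\infty)$ on $[t_0,t_1]$. Then the points
$X(t)$ form the boundary of an oval $D_t$, with normal angles $\vt(t)$ and radii
of curvature $r(t)$. Moreover, $\partial_th_{D_t}(\vt)$ is the value of $c$ at the
point of $\partial D_t$ with normal $n(\vt)$. Finally, each of the inclusions
$K_t\subset D_t$ and $\inte D_t\subset\Omega_t$ propagates from $t_0$ to later
times.
\end{Lemma}

In particular, when $c\ge0$ and the lemma applies to the small discs
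$\overline B(y,\nu)$, formula (\ref{rep}) shows that $\mathcal R_t(y)$ is the limit
of their evolutions as $\nu\to0$.

\section{Synchronized collapse under a uniform stress}\label{sync}

In this section $\eta>0$ is a small absolute constant, and the constants implied
by $O(\cdot)$ are absolute. We denote by $P$ the perimeter.

\subsection{Lenses}

Let $D^+,D^-$ be ovals whose radii of curvature differ from $1/2$ by at most
$\eta'\le2\eta$, and set
$$w(\vt)=h_{D^+}(\vt)+h_{D^-}(\vt+\pi),\qquad e=\tfrac12\min w .$$
If $0<e\le\eta$, we call $L=D^+\cap D^-$ a {\it lens of depth $e$ and tolerance
$\eta'$}. For $0<\rho<e$, we denote by $L_\rho$ the union of the closed discs of
radius $\rho$ contained in $L$.

At a minimum point of $w$ we have $w'=0$, so the two corresponding boundary
points differ by $2e\,n$. We may thus choose coordinates in which they are
$(0,\pm e)$, with normals $(0,\pm1)$. We call the origin the {\it centre} of $L$.
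Since $w''+w\ge1-4\eta$, we have
\begin{equation}\label{wgrow}
w(\tfrac\pi2+\alpha)\ge2e+\tfrac12(1-\cos\alpha)\qquad\mbox{for }|\alpha|\le\pi .
\end{equation}

\begin{Lemma}{\bf (Geometry of lenses)}\label{lens}\\
Let $L$ be a lens of depth $e$ and tolerance $\eta$. In the above coordinates,
$$L\subset\{|x_1|\le\sqrt{2e},\ |x_2|\le e\},\qquad P(L)=4\sqrt e\,(1+O(\eta)).$$
For $0<\rho<e$, the set $L_\rho$ is an oval of perimeter
$4\sqrt{e-\rho}\,(1+O(\eta))+2\pi\rho$. Its boundary consists of an arc of
$\partial D^+$, an arc of $\partial D^-$, and two circular caps of radius $\rho$.
Along each cap the normal turns by at most $\pi-\sqrt{e-\rho}$.
\end{Lemma}

\pf{Lemma \ref{lens}}
Each $D^\pm$ lies in the disc of radius $1$, and contains the disc of radius
$1/4$, tangent to it at $(0,\pm e)$. This gives the inclusion. It also shows that
$L=\{f_-(x_1)\le x_2\le f_+(x_1)\}$, where
$$f_\pm(0)=\pm e,\qquad f_\pm'(0)=0,\qquad f_\pm''=\mp2(1+O(\eta))
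\ \mbox{ for }|x_1|\le\sqrt{2e}.$$
Hence $L$ is bounded by two arcs, which meet at $x_1=\pm\sqrt e\,(1+O(\eta))$. Along
each of them the normal turns by $4\sqrt e\,(1+O(\eta))$.

The centres of the discs of radius $\rho$ contained in $D^\pm$ form the oval with
support function $h_{D^\pm}-\rho$. These two ovals define a lens of depth $e-\rho$
and tolerance $2\eta$, to which the same description applies. The set $L_\rho$ is
the closed $\rho$-neighbourhood of this lens, and the result follows.\fin

\subsection{The stress and the effect of one cycle}

Fix a nonnegative function $\varphi\in C^\infty_c((0,1))$ of integral $1$,
nondecreasing on $[0,\frac12]$ and nonincreasing on $[\frac12,1]$. Given $T_*$, set
$$\ell_k=2^{-k},\qquad\tau_k=k^{-2},\qquad\delta_k=\frac{\ell_k}{2a\tau_k},\qquad
t_k=T_*-\sum_{i\ge k}\tau_i .$$
On $[t_k,t_{k+1}]$ we define
\begin{equation}\label{load}
s_k(t)=\delta_k\,\varphi\Big(\frac{t-t_k}{\tau_k}\Big),\qquad
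c_1(t)=\dot s_k+\pi a\,s_k^2+\tfrac52\,a\,\ell_k\,s_k .
\end{equation}
This stress vanishes near each $t_k$, and each of its derivatives is bounded on
$[t_k,t_{k+1}]$ by $2^{-k}$ times a power of $k$. It is therefore smooth up to
$T_*$, where it vanishes to infinite order.

We say that a weak solution has the property {\bf (P$_k$)} if there is a lens $L$
of tolerance $\eta(1-1/k)$ and depth $e$ such that
$$0.9\,\ell_k^2\le e\le1.1\,\ell_k^2,\qquad
\inte L_{\eta\ell_k^2}\subset\Omega_{t_k},\qquad K_{t_k}\subset L .$$

\begin{Proposition}{\bf (Synchronized collapse)}\label{cycle}\\
Assume {\bf (H1)}. If $\eta$ is small enough, there is $k_*$ such that, for every
$k\ge k_*$ and every weak solution with the stress (\ref{load}) on $[t_k,T_*]$,
property {\bf (P$_k$)} implies {\bf (P$_{k+1}$)}. It also implies that
$\Omega_t\neq\emptyset$ for $t<T_*$ and that $K_{T_*}$ is a single point.
\end{Proposition}

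\pf{Proposition \ref{cycle}}
We write $\ell,\tau,\delta,s$ for $\ell_k,\tau_k,\delta_k,s_k$. We shift time so that
$t_k=0$, and use the coordinates attached to $L$. The notation $\tO(\ell^p)$ stands
for a quantity bounded by $Ck^C\ell^p$, with $C$ depending only on $c_0$ and
$\varphi$. Thus $\delta=\tO(\ell)$, and $\tO(\ell^p)\ll\eta\ell^2$ for $p>2$ and large
$k$. With $c=c_0\star\chi+c_1$, let
$$m(t)=\int\chi(x,t)\,dx,\qquad\gamma(t)=c(0,t),\qquad S(t)=\int_0^t\gamma .$$
Note that $|\Omega_t|\le m(t)\le|K_t|$ for almost every $t$.

\step{1. The loop stays small.}
Let $\rho_0=2\delta\max\varphi$, so that $\rho_0\gg\ell$. As long as
$K_t\subset\overline B(0,\rho_0)$, we have $m=\tO(\ell^2)$ and $c=\dot s+\tO(\ell^2)$.
Since $L\subset B(0,3\ell)$, (\ref{outdisc}) then confines $K_t$ to the ball of
radius $3\ell+s+\tO(\ell^2)<\rho_0-\ell$. As $K_t$ spreads with finite speed, this
holds on the whole of $[0,\tau]$. Consequently, on $\R^2\times[0,\tau]$,
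\begin{equation}\label{crude}
|c-\dot s|+|Dc|+|D^2c|=\tO(\ell^2),\qquad S=s+\tO(\ell^2),\qquad
\int_0^\tau|\gamma|=\tO(\ell).
\end{equation}
Moreover $c_0=-a+\tO(\ell)$ on $\overline B(0,\rho_0)$, so that (\ref{load}) gives
\begin{equation}\label{feedback}
\dot S-\dot s=a\big(\pi s^2+\tfrac52\ell s-m\big)+\tO(\ell^3).
\end{equation}

\step{2. Evolution of small ovals.}
By (\ref{char}) and (\ref{crude}), along every characteristic the point $X$ moves by
$\tO(\ell)$ and the angle $\vt$ by $\tO(\ell^2)$. If the characteristic starts within
a distance $\tO(\ell)$ of the origin, then $c(X,t)=\gamma+\tO(\ell^3)$ along it, and
$$\dot r=\gamma+\tO(\ell^3)+\tO(\ell^2)(|r|+r^2).$$
An initial radius $\rho\in(0,\ell]$ thus becomes $\rho+S(t)+\tO(\ell^3)$. By comparison
for this scalar equation, an initial radius in $[\rho,1]$ stays between this value
and $2$.

Now let $M\subset B(0,4\ell)$ be an oval with radii of curvature in $[\rho,1]$, and
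suppose that
\begin{equation}\label{safe}
\rho+S\ge\eta\ell^2/10\quad\mbox{on }[0,t].
\end{equation}
Then Lemma \ref{oval} applies to $M$ on $[0,t]$, and $h_{M_t}=h_M+S(t)+\tO(\ell^3)$. So
$M_t$ lies between two parallel ovals of $M$, and Steiner's formula together with
(\ref{crude}) yields
\begin{equation}\label{steiner}
|M_t|=|M|+P(M)\,s(t)+\pi s(t)^2+\tO(\ell^3).
\end{equation}

\step{3. The area of the loop measures the depth.}
We first take for $M$ the closed $\ell^{3/2}$-neighbourhood of $L$. It contains $K_0$,
and (\ref{safe}) holds on $[0,\tau]$ with $\rho=\ell^{3/2}$. By (\ref{steiner}) and
Lemma \ref{lens},
$$m\le\pi s^2+\big(4\sqrt e+O(\eta\ell)\big)s+\tO(\ell^{5/2}).$$
The set $\{s\ge\ell^{3/2}\}$ is an interval $[t',t'']$. On $[0,t']$, the last inequality
and (\ref{feedback}) give $S\ge-\tO(\ell^{5/2})$. On $[t',t'']$ we have $S>0$ by
(\ref{crude}). Hence (\ref{safe}) holds on $[0,t'']$ for $M=L_{\eta\ell^2}$, whose interior
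lies in $\Omega_0$. This gives the matching lower bound for $m$ on $[0,t'']$. After $t''$
that bound is trivial, because $s\le\ell^{3/2}$. We have obtained, almost everywhere on
$[0,\tau]$,
$$m=\pi s^2+\big(4\sqrt e+O(\eta\ell)\big)s+\tO(\ell^{5/2}),$$
and (\ref{feedback}) becomes
\begin{equation}\label{drift}
\dot S-\dot s=-a\big(4\sqrt e-\tfrac52\ell+O(\eta\ell)\big)s+\tO(\ell^{5/2}).
\end{equation}

Set $\Delta=-S(\tau)$. The coefficient of $s$ in (\ref{drift}) is negative, $s\ge0$ and
$s(\tau)=0$. Therefore
\begin{equation}\label{nodip}
S\ge-\Delta-\tO(\ell^{5/2})\quad\mbox{on }[0,\tau].
\end{equation}
Since $a\int_0^\tau s=\ell/2$, integrating (\ref{drift}) gives
$\Delta=2\ell\sqrt e-\frac54\ell^2+O(\eta\ell^2)$, that is,
\begin{equation}\label{key}
e-\Delta=\tfrac14\ell^2+(\sqrt e-\ell)^2+O(\eta\ell^2).
\end{equation}
Now $(\sqrt e-\ell)^2\le0.003\,\ell^2$ and $\ell^2/4=\ell_{k+1}^2$. So, for $\eta$ small,
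\begin{equation}\label{range}
0.95\,\ell_{k+1}^2\le e-\Delta\le1.05\,\ell_{k+1}^2,\qquad\Delta\ge\tfrac12\ell^2 .
\end{equation}

\step{4. The new lens.}
By (\ref{char}) and (\ref{crude}), the radii of curvature of $D^\pm$ vary by
$s(t)+\tO(\ell^2)$. Hence Lemma \ref{oval} applies to $D^\pm$ on $[0,\tau]$, and
$$K_\tau\subset L':=D^+_\tau\cap D^-_\tau .$$
At time $\tau$ the radii have changed by $\tO(\ell^2)\le\eta/(k(k+1))$, so they are within
$\eta(1-1/(k+1))$ of $1/2$.

Let $\hat w$ be the function $w$ associated with $D^\pm_\tau$. By (\ref{crude}),
$\hat w=w+\tO(\ell^2)$. In view of (\ref{wgrow}), its minimum is attained at an angle
$\frac\pi2+\tO(\ell)$. For such angles, the relevant points of $\partial D^\pm_t$ come from
points of $\partial D^\pm$ with normals $(0,\pm1)+\tO(\ell)$. They lie within $\tO(\ell)$ of
the origin at all times, where $c=\gamma+\tO(\ell^3)$. Thus $\hat w=w-2\Delta+\tO(\ell^3)$ at
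these angles, and $L'$ has depth $e-\Delta+\tO(\ell^3)$. By (\ref{range}), this depth is in
the range required by {\bf (P$_{k+1}$)}.

\step{5. The loop fills the new lens.}
Let $\rho=\Delta+\eta\ell^2/8$ and $M=L_\rho$. By (\ref{range}),
$\eta\ell^2\le\rho\le e-\ell^2/5$, so that $\inte M\subset\Omega_0$. By (\ref{nodip}), condition
(\ref{safe}) holds on $[0,\tau]$. Hence $M_\tau$ is an oval and
$\inte M_\tau\subset\Omega_\tau$.

The characteristics issued from the two arcs of $M$ are characteristics of $D^\pm$. So
there are two intervals of angles on which $h_{M_\tau}$ coincides with $h_{D^+_\tau}$ and
$h_{D^-_\tau}$ respectively. The two remaining intervals come from the caps. By Lemma
\ref{lens} and Step 2, their lengths are at most $\pi-\ell/3+\tO(\ell^2)<\pi$, and on them
the radius of curvature of $M_\tau$ is
$$\rho-\Delta+\tO(\ell^3)\le\eta\ell^2/4=:\rho' .$$
Let $B\subset L'$ be a disc of radius $\rho'$, and $g=h_{M_\tau}-h_B$. Then $g\ge0$ on the
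first two intervals and $g''+g\le0$ on the other two. The latter being shorter than $\pi$,
the maximum principle gives $g\ge0$ everywhere. Thus $L'_{\rho'}\subset M_\tau$. As
$\rho'=\eta\ell_{k+1}^2$, property {\bf (P$_{k+1}$)} holds.

\step{6. The collapse.}
By induction, {\bf (P$_i$)} holds for all $i\ge k$. In particular $\max u(\cdot,t_i)>0$.
This maximum is nonincreasing and continuous in time, so $\Omega_t\ne\emptyset$ for $t<T_*$
and $K_{T_*}\neq\emptyset$. By the finite speed of propagation, the diameter of $K_{T_*}$ is
at most $6\ell_i+2\|c\|_\infty(T_*-t_i)$, which tends to $0$.\fin

\subsection{An open set of initial loops}

\begin{Lemma}\label{open}
For every $k\ge k_*$ there exist a smooth oval $E^*$ and $\ep_0>0$ such that {\bf (P$_k$)}
holds whenever $K_{t_k}$ is an oval with $d(K_{t_k},E^*)\le\ep_0$ and
$\Omega_{t_k}=\inte K_{t_k}$.
\end{Lemma}

\pf{Lemma \ref{open}}
Let $\rho=\eta\ell_k^2$, and let $L^*$ be the lens of depth $\ell_k^2$ formed by two discs
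$D^\pm_*$ of radius $1/2$. Rounding its two corners, we find a smooth oval $E^*$ with
$L^*_{\rho/2}\subset E^*\subset L^*$. Given an oval $E$ with $d(E,E^*)\le\ep_0$, define
$D^\pm$ by
$$h_{D^\pm}=h_{D^\pm_*}+h_E-h_{E^*}.$$
For $\ep_0$ small, $L=D^+\cap D^-$ is a lens with the required depth and tolerance, and
$E\subset L$. It remains to check that $h_{L_\rho}\le h_E$.

Let $J^\pm$ be the open intervals of normal angles of the two arcs of $L^*_{\rho/2}$. On
$J^\pm$ we have $h_{E^*}=h_{D^\pm_*}$, hence $h_E=h_{D^\pm}\ge h_{L_\rho}$. The complement of
$J^+\cup J^-$ is compact and corresponds to the closed caps of $L^*_{\rho/2}$, which do not
meet $L^*_\rho$. There we have $h_{E^*}\ge h_{L^*_{\rho/2}}>h_{L^*_\rho}$. Since $L_\rho\to L^*_\rho$
as $\ep_0\to0$, the inequality $h_E>h_{L_\rho}$ holds there for small $\ep_0$.\fin

\section{Preparation of an arbitrary initial front}\label{prep}

We now show that a single smooth stress brings every initial front close to a prescribed
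oval. The stress is so strong that the self-force is only a perturbation.

\begin{Proposition}{\bf (Preparation)}\label{prepare}\\
Assume {\bf (H1)}. Let $E^*$ be a smooth oval and $R,\ep_0,T_0>0$. There exist
$T_1\in(0,T_0)$ and $c_1\in C^\infty_b(\R^2\times[0,T_1])$, vanishing for $t$ near $T_1$, with
the following property. If $u_0$ satisfies {\bf (H0)} and $K_0\subset B(0,R)$, then for every
weak solution, $K_{T_1}$ is an oval, $d(K_{T_1},E^*)\le\ep_0$ and
$\Omega_{T_1}=\inte K_{T_1}$.
\end{Proposition}

\pf{Proposition \ref{prepare}}

\step{1. Definition of the stress.}
We first define a field $b^0$ in four successive phases, with parameters $R'$ and $\lambda$ to
be chosen.
\begin{itemize}
\item[(I)] During a time $R'$, $b^0=1$.
\item[(II)] During a time $\lambda$, $b^0$ is a function in $C^\infty_c(\R^2)$ which equals
$-|x|\log|x|$ for $\frac12\le|x|\le4R'$.
\item[(III)] During a time $1$, $b^0$ is a smooth compactly supported extension of the normal
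velocity of the ovals with support functions $1-\sigma+\sigma h_{E^*}$, $\sigma\in[0,1]$.
\item[(IV)] During a time $1$, $b^0=0$.
\end{itemize}
For small $\ep>0$, let $b$ be a smooth field obtained by interpolating between consecutive
phases during the first $\ep$ units of time of (II), (III) and (IV). We take
$$c_1(x,t)=\ep^{-1}b(x,t/\ep),\qquad T_1=\ep(R'+\lambda+2).$$
From now on we use the fast time $t/\ep$, still denoted by $t$. The velocity is then
$c=b+\ep\,c_0\star\chi$, and $K_t$ stays in a ball independent of $\ep$. Hence $c-b^0=o(1)$ in
$L^1_t(C^2_b)$, and also in $L^\infty_t(C^2_b)$ outside the three transition intervals. Here
$o(1)$ refers to $\ep\to0$ with $R'$ and $\lambda$ fixed, and is uniform in $u_0$ and in the weak
solution.

\step{2. Phase (I) makes the front semiconvex.}
In this phase $c>0$, and by (\ref{char}) radii of curvature satisfy
$\dot r=1+o(1)(1+r+r^2)$. By Lemma \ref{oval} and the remark following it,
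$\mathcal R_{R'}(y)$ is an oval at $d$-distance $o(1)$ from $\overline B(y,R')$. For $|y|\le R$ and
$R'\gg R+1$, it is therefore given in polar coordinates by $\log|x|\le Y_y(\vt)$, where
$$\|Y_y-\log R'\|_{W^{2,\infty}}\le\zeta:=C(R+1)/R'$$
and $C$ is absolute. We fix $R'$ so large that
$$\log R'\ge7,\qquad4\zeta\bar Y\le1,\qquad\mbox{where }\bar Y=1+\log R' .$$
Since $\overline\Omega_0=K_0$ and $\mathcal R_{R'}(y)$ is continuous in $y$, the suprema of $Y_y$ over
$y\in\Omega_0$ and over $y\in K_0$ are the same function $Y^0$. It satisfies
$$|Y^0-\log R'|\le\zeta,\qquad|Y^0_\vt|\le\zeta,\qquad Y^0_{\vt\vt}\ge-\zeta .$$
By (\ref{rep}), at the end of phase (I) we have, with $Y=Y^0$,
\begin{equation}\label{radial}
\{\log|x|<Y\}\subset\Omega_t\subset K_t\subset\{\log|x|\le Y\}.
\end{equation}

\step{3. Phase (II) makes it close to the unit circle.}
We restart time at the beginning of this phase. Let $\Phi(p)=\sqrt{1+p^2}$, and let $Y(\vt,t)$ be
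the periodic viscosity solution of
$$Y_t=H(\vt,t,Y,Y_\vt),\qquad H(\vt,t,y,p)=e^{-y}c(e^yn(\vt),t)\,\Phi(p),$$
issued from $Y^0$. On $\{-\frac12\le y\le\bar Y,\ |p|\le1\}$, the function $H$ differs from
$-y\Phi(p)$ by at most $\omega(t)$ in $C^2$ norm, where $\int_0^\lambda\omega=o(1)$ and $\omega=o(1)$ for
$t\ge\frac14$.

We estimate $Y$ by the vanishing viscosity method, after mollifying $H$ and $Y^0$. Let $p=Y_\vt$
and $q=Y_{\vt\vt}$. At a spatial extremum of $Y$, $p$ or $q$, the viscous term has the favourable
sign, and the remaining terms of the equation for $Y_t$, $p_t$ or $q_t$ are respectively
\begin{gather*}
-Y+O(\omega),\qquad-p\,\Phi(p)+O(\omega),\\
-Y\Phi''(p)\,q^2-\big(\Phi(p)+2p\Phi'(p)\big)q+O(\omega)(1+q^2).
\end{gather*}
The first two expressions give
$$|Y-e^{-t}\log R'|\le\zeta e^{-t}+o(1),\qquad|p|\le\zeta e^{-t}+o(1).$$
In particular, for small $\ep$, $(Y,p)$ stays in the above region and $Y>0$ on $[0,\lambda]$.

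When $-2\zeta\le q\le0$, we have $Y\Phi''q^2\le2\zeta\bar Y|q|\le\frac12|q|$, so the third expression is
at least $\frac12|q|-O(\omega)$. Hence
$$\min q\ge-\zeta e^{-t/2}-o(1).$$
For $\frac12\le t\le1$ we have $Y\ge2$ and $\Phi''(p)\ge\frac12$, so
$\frac{d}{dt}\max q\le1-\frac12(\max q)^2$. Thus $\max q$ is bounded at $t=1$ by an absolute constant,
whatever its earlier values. For $t\ge1$, the third expression is at most $-q+o(1)(1+q^2)$ when
$q\ge0$, whence $\max q\le Ce^{-t}+o(1)$. These bounds are uniform in the viscosity and in the
mollification, so they pass to the limit:
\begin{equation}\label{W2}
\|Y(\cdot,\lambda)\|_{W^{2,\infty}}\le C(R')\,e^{-\lambda/2}+o(1).
\end{equation}

The function $\phi=Y(\vt,t)-\log|x|$, truncated near the origin, satisfies both inequalities of
Lemma \ref{barrier}, because $H$ is Lipschitz in $y$. So (\ref{radial}) persists. By (\ref{W2}), for
any $\ep_1>0$ we can choose $\lambda$, and then $\ep$, so that at the end of phase (II), $K_t$ is an oval
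at $d$-distance at most $\ep_1$ from the unit disc and $\Omega_t=\inte K_t$.

\step{4. Phases (III) and (IV).}
Under the velocity $b^0$, the unit disc evolves into $E^*$ through smooth ovals. Since $b^0$ is smooth
in $x$, the solutions of (\ref{char}) are close to those of this reference evolution when the initial
values of $(X,\vt,r)$ are close and $c-b^0$ is small in $L^1_t(C^2_b)$. Recall that along characteristics
$h=X\cdot n$, $h'=X\cdot n^\perp$ and $h''=r-h$. Hence there is $\ep_1>0$, depending only on $\ep_0$ and on
the field of phase (III), such that for small $\ep$ Lemma \ref{oval} applies and the final oval is at
$d$-distance at most $\ep_0$ from $E^*$. The same lemma shows that this oval is the final set $K_t$ and
that its interior is $\Omega_t$. Finally $T_1<T_0$ for small $\ep$.\fin

\section{Fattening, non-existence and non-uniqueness}\label{after}

\pf{Theorems \ref{th1} and \ref{th2}}

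\step{1. The stress before $T_*$.}
Take $k\ge k_*$ large, and let $E^*,\ep_0$ be given by Lemma \ref{open}. For Theorem \ref{th2}, we choose
$T_*$ so that $t_k=0$ and use the stress (\ref{load}). Both $T_*$ and $\|c_1\|_{C^j}$ tend to $0$ as
$k\to\infty$, and we take $T=2T_*$. For Theorem \ref{th1}, we require $\sum_{i\ge k}\tau_i<T/3$. We use the
stress of Proposition \ref{prepare} with $T_0=T/3$, followed by (\ref{load}) with $t_k=T_1$.

In both cases every weak solution has the property {\bf (P$_k$)}. Proposition \ref{cycle} gives
conclusion (i). We write $K_{T_*}=\{x_*\}$, where $x_*$ may depend on the solution. Then
$u(\cdot,T_*)\le0$, and by comparison
\begin{equation}\label{empty}
\Omega_t=\emptyset\quad\mbox{for all }t\ge T_* .
\end{equation}

\step{2. The stress after $T_*$.}
Fix $r_0>0$ such that $c_0\le-a/2$ on $B(0,4r_0)$ and $\pi\|c_0\|_\infty Tr_0\le1$. Fix also a sequence
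$T>\sigma_1>\sigma_2>\cdots$ tending to $T_*$. Let $\Gamma:[T_*,T]\to[0,r_0/2]$ be a smooth function which
vanishes to infinite order at $T_*$, vanishes at each $\sigma_i$, is positive elsewhere, and is
nondecreasing on $[\sigma_1,T]$. It can be taken as small as we wish in $C^{j+1}$. We set
$c_1=\dot\Gamma$ on $[T_*,T]$. The resulting stress is smooth on $[0,T]$.

Let $m(t)=\int\chi(x,t)\,dx$ as before. We claim that every weak solution satisfies
\begin{equation}\label{upper}
K_t\subset\overline B\Big(x_*,\ \Gamma(t)-\frac a2\int_{T_*}^tm\Big)\qquad\mbox{for }t\ge T_* .
\end{equation}
Indeed, as long as $K_t\subset\overline B(x_*,r_0)$, we have $c\le\dot\Gamma-\frac a2m$ on $B(x_*,3r_0)$. Then
(\ref{outdisc}) gives (\ref{upper}), and in particular $K_t\subset\overline B(x_*,r_0/2)$. The claim follows by
the finite speed of propagation. On the other hand, (\ref{indisc}) and (\ref{upper}) show that
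\begin{equation}\label{ball}
m=0\mbox{ a.e. on }(T_*,\sigma)\quad\Longrightarrow\quad
K_t=\overline B(x_*,\Gamma(t))\mbox{ for }t\in[T_*,\sigma].
\end{equation}

\step{3. There is no exact solution.}
Let $u$ be an exact solution on $(0,T')$ with $T'>T_*$, so that $m(t)=|K_t|$ almost everywhere. Let
$\sigma_i<T'$. If $m$ vanished almost everywhere on $(T_*,\sigma_i)$, then (\ref{ball}) would give
$m=\pi\Gamma^2>0$ almost everywhere there, which is absurd. Hence $\int_{T_*}^{\sigma_i}m>0$.

Since $\Gamma(\sigma_i)=0$, (\ref{upper}) now shows that $K_{\sigma_i}$ is empty. The set $K_t$ then remains empty
for $t\ge\sigma_i$, because $\max u(\cdot,t)$ is nonincreasing. Letting $i\to\infty$, we find that $m=0$ almost
everywhere on $(T_*,T')$. This contradicts the preceding paragraph and proves (ii).

\step{4. There is a continuum of weak solutions.}
By \cite[Theorem 1.2]{BCLM}, there is a weak solution on $(0,T)$. Let $\chi$ be its associated function and
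$x_*$ its point of collapse. For $\sigma\in(\sigma_1,T)$, set
$$\chi^\sigma(\cdot,t)=\left\{\begin{array}{ll}
\chi(\cdot,t)&\mbox{if }t<T_*,\\
0&\mbox{if }T_*\le t\le\sigma,\\
\1_{B(x_*,\Gamma(t)/2)}&\mbox{if }t>\sigma .
\end{array}\right.$$
Let $u^\sigma$ solve (\ref{eik}) with the velocity $c_0\star\chi^\sigma+c_1$ and the datum $u_0$. It coincides with
the given solution up to $T_*$, so its level sets satisfy (\ref{empty}). For $t>\sigma$, (\ref{indisc}) shows that
$\{u^\sigma(\cdot,t)\ge0\}$ contains the ball of centre $x_*$ and radius
$$\Gamma(t)-\frac\pi4\|c_0\|_\infty\int_\sigma^t\Gamma^2\ \ge\ \frac12\Gamma(t),$$
where we used the monotonicity of $\Gamma$ on $[\sigma_1,T]$ and the choice of $r_0$. Thus $u^\sigma$ is a weak
solution.

By (\ref{ball}) and (\ref{upper}), the set $\{u^\sigma(\cdot,t)\ge0\}$ equals $\overline B(x_*,\Gamma(t))$ for
$T_*\le t\le\sigma$ and is strictly smaller for $t>\sigma$. So the set $\{u^\sigma\ge0\}$ determines $\sigma$, and (iii)
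follows.\fin

We end by showing that the loss of uniqueness also affects genuine moving fronts.

\begin{Proposition}{\bf (Disappearance or rebirth)}\label{reborn}\\
In Theorems \ref{th1} and \ref{th2}, replace the stress after $T_*$ by $c_1=\dot\Gamma$, where
$\Gamma(t)=\beta e^{-1/(t-T_*)}$ and $\beta>0$ is small. Then, for each initial datum allowed there, every weak
solution on $(0,T_*)$ has two distinct continuations to $(0,T)$. In the first one,
$\chi=\1_{\{u>0\}}=0$ after $T_*$. In the second one, $\chi=\1_{\{u\ge0\}}$ after $T_*$, and the sets $K_t$ are convex,
increasing, and have nonempty interior.
\end{Proposition}

\pf{Proposition \ref{reborn}}
The first continuation is a weak solution by (\ref{empty}). For the second one, let $\mathcal X$ be the closed subset
of $L^\infty(T_*,T;L^1(\R^2))$ defined by $0\le\chi(\cdot,t)\le\1_{B(x_*,2\Gamma(t))}$. We have $\dot\Gamma\ge\Gamma/T^2$. So,
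for $\beta$ small and $\chi\in\mathcal X$, the velocity $c=c_0\star\chi+\dot\Gamma$ lies between $\dot\Gamma/2$ and $2\dot\Gamma$, and it is
small in $C^2_b$.

By (\ref{char}), the radii of curvature of the evolutions of small discs stay positive and less than $1$. By Lemma
\ref{oval}, the set $\mathcal R_t(x_*)$ is therefore convex. It lies between the balls of centre $x_*$ and radii $\Gamma(t)/2$
and $2\Gamma(t)$. Thus $F(\chi)(\cdot,t)=\1_{\mathcal R_t(x_*)}$ defines a map from $\mathcal X$ to itself. For convex subsets of
a fixed ball, the area of the symmetric difference is controlled by the Hausdorff distance. Hence
$$\|(F(\chi)-F(\chi'))(\cdot,t)\|_{L^1}\le C\int_{T_*}^t\|(\chi-\chi')(\cdot,\sigma)\|_{L^1}\,d\sigma ,$$
and an iterate of $F$ is a contraction. For the fixed point of $F$, formula (\ref{rep}) gives $K_t=\mathcal R_t(x_*)$, so that
$\chi=\1_{\{u\ge0\}}$. For $t$ close to $T_*$, (\ref{upper}) shows that $K_t$ is strictly smaller than
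$\overline B(x_*,\Gamma(t))$, which is the set $K_t$ of the first continuation.\fin

\section*{Appendix: barriers and ovals (proofs of Lemmas \ref{barrier} and \ref{oval})}

\pf{Lemma \ref{barrier}}
We prove (i), the proof of (ii) being symmetric. The function $\psi=e^{-A(t-t_0)}\phi$ is a supersolution of (\ref{eik}) in
$\{-r<\phi<0\}$. Let $\nu>0$ be small. There is $\mu>0$ such that $u(\cdot,t_0)\le-\mu$ on $\{\psi(\cdot,t_0)\le-\nu\}$. Let $\Psi$ be a
nondecreasing Lipschitz function equal to $-\mu$ on $(-\infty,-2\nu]$ and to $\|u\|_\infty$ on $[-\nu,\infty)$.

The function $\Psi(\psi)$ is locally constant outside $\{-r<\phi<0\}$, so it is a supersolution everywhere. It lies above $u$ at
time $t_0$, hence at all later times. Thus $K_t\subset\{\psi(\cdot,t)>-2\nu\}$, and we let $\nu\to0$.\fin

\pf{Lemma \ref{oval}}
Parametrize the characteristics by their initial angle $\sigma$. The first two equations of (\ref{char}) generate a $C^1$ flow,
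so $(X,\vt)$ is Lipschitz in $\sigma$. For almost every $\sigma$, differentiation gives
$$\partial_t(X_\sigma\cdot n)=(Dc\cdot n)\,(X_\sigma\cdot n).$$
Since $X_\sigma\cdot n$ vanishes initially, we have $X_\sigma=Jn^\perp$ at all times. With $\Theta=\vt_\sigma$, we then find
$$\dot J=c\,\Theta,\qquad\dot\Theta=(Dc\cdot n)\,\Theta-(D^2c\,n^\perp\cdot n^\perp)\,J .$$
The quotient $J/\Theta$ solves the third equation of (\ref{char}), so it equals $r$. As $r$ is bounded, $\Theta$ solves a linear equation
with a bounded coefficient, and it stays between two positive constants.

Hence $\sigma\mapsto\vt$ is a bi-Lipschitz homeomorphism of the circle, and $dX/d\vt=r\,n^\perp$ with $r$ bounded from above and from
below. The closed curve $X$ therefore bounds an oval $D_t$ with support function $h=X\cdot n$. Along a characteristic,
$$\frac d{dt}(X\cdot n)=c+(X\cdot n^\perp)\,\dot\vt=c+h_\vt\,\dot\vt ,$$
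so that $\partial_th=c(X,t)$ at fixed $\vt$.

Finally, let $\phi(x,t)=\min_\vt\,(h(\vt,t)-x\cdot n(\vt))$ be the signed distance to $\partial D_t$, positive inside. In a tubular
neighbourhood of $\partial D_t$ of fixed width, $D\phi$ is continuous and $|D\phi|=1$. Moreover, for almost every $t$, $\phi_t$ is the value of $c$
at the nearest point of $\partial D_t$. Thus
$$\big|\phi_t-c|D\phi|\big|\le\|Dc\|_\infty|\phi|$$
in this neighbourhood, pointwise and hence in the $L^1$-viscosity sense. Lemma \ref{barrier} gives both inclusions.\fin

\end{document}
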